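\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\E}{\mathbb{E}\,}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\al}{\alpha}
\newcommand{\ep}{\varepsilon}

\begin{document}

\begin{center}
{\Large\bf Gap probability in the spectrum of unitary band matrices
and a sharp bound by Toeplitz determinants on an arc}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\bigskip

\noindent{\bf Abstract.}
Let $U$ be any unitary matrix, and let $W$ be block diagonal with independent
Haar blocks. We prove that the number of eigenvalues of $UW$ on an arc is
dominated, in the convex order, by the same number for $W$. Hence the gap
probability of $UW$ is at most a product of Toeplitz determinants on an arc,
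and Dyson's expansion, with its constant, gives the best bound valid for all
$U$. This covers unitary band matrices, the unitary Anderson model and network
models in every dimension, with no assumption of localization or
delocalization. In particular, their gap probability never exceeds the Poisson
value. We show that this value is attained in the limit if and only if the local
statistics are Poisson, and if and only if the eigenvectors satisfy an explicit
localization condition.

\section{Introduction}

For a unitary matrix $V$ and $0<\al<\pi$, let $\cN(V,\al)$ be the number of its
eigenvalues $e^{i\theta}$ with $|\theta|<\al$. If $V$ is Haar distributed on
$U(N)$, the gap probability $\PP(\cN(V,\al)=0)$ is the Toeplitz determinant
\[
D_N(\al)=\det\left(\frac1{2\pi}\int_\al^{2\pi-\al}
e^{-i(j-k)\theta}d\theta\right)_{j,k=1}^N .
\]
As $N\to\infty$, $D_N(2s/N)$ tends to the Fredholm determinant $\Delta(s)$ of
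the kernel $\sin(x-y)/\pi(x-y)$ on $(0,2s)$, and
\begin{equation}\label{dyson}
\ln\Delta(s)=-\frac{s^2}2-\frac14\ln s+\frac1{12}\ln2+3\zeta'(-1)
+O\left(\frac1s\right),\qquad s\to\infty .
\end{equation}
The asymptotics of $D_N(\al)$ for a fixed arc are due to Widom \cite{W}.
Expansion (\ref{dyson}) was predicted by Dyson \cite{Dy}, and its constant was
established by Krasovsky \cite{K} and by Ehrhardt \cite{E}. For general
$\beta$-ensembles see \cite{VV,LG}.

These results rest on an explicit joint law of the eigenvalues. Here we study
matrices with a spatial structure, for which in general no such law is known.
Let $M=N_1+\dots+N_n$, let $U\in U(M)$ be arbitrary, and put
\begin{equation}\label{model}
V=UW,\qquad W=W_1\oplus\dots\oplus W_n ,
\end{equation}
where the $W_j$ are independent and Haar distributed on $U(N_j)$. The blocks
are the sites of the system, and $U$ couples them. We may also take $U$ random
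and independent of $W$.

For $N_j=1$, the class (\ref{model}) contains the unitary Anderson model on a
box in $\mathbb Z^d$ \cite{HJS}, the Chalker--Coddington model of the quantum
Hall transition \cite{CC}, and the unitary-stochastic ensembles \cite{Ta}. If
$U$ is a second layer of Haar blocks, shifted with respect to the first, then
$V$ is a unitary band matrix.

Depending on $U$, the local statistics are expected to be of Wigner--Dyson
type, of Poisson type, or critical. Poisson statistics have been derived from
localization estimates \cite{Mi,St}. For Hermitian band matrices of large width
there are results in the delocalized and in the one-dimensional critical regime
\cite{YY,GR}. The classical tools that apply in every regime are the estimates
of Wegner and Minami and their extensions \cite{Mi,CGK,AW}. They bound factorial
moments from above, so they show that a short interval seldom holds many
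eigenvalues. They do not show that an interval of many mean spacings is seldom
empty. Rank inequalities, as used in \cite{Ch}, do give two-sided
concentration, but only for deviations of order $\sqrt M$ or more.

Our main result is that no coupling can increase the fluctuations of $\cN$.
Write $P_U(\al)=\PP(\cN(UW,\al)=0)$.

\begin{theorem}\label{T1}
For all block sizes, all $U\in U(M)$, all $0<\al<\pi$, and every convex
$F:\R\to\R$,
\begin{equation}\label{cx}
\E F\big(\cN(UW,\al)\big)\le \E F\Big(\sum_{j=1}^n\cN(W_j,\al)\Big).
\end{equation}
In particular,
\begin{equation}\label{gap}
P_U(\al)\le\prod_{j=1}^n D_{N_j}(\al).
\end{equation}
Both are equalities for $U=I$.
\end{theorem}

\begin{corollary}\label{C1}
Let $\mu=M\al/\pi$ be the mean of $\cN=\cN(UW,\al)$.
\begin{enumerate}
\item[(i)] If all $N_j=N$, then for each $s>0$, uniformly in $n$,
\[
\lim_{N\to\infty}\frac1n\ln\max_U P_U(2s/N)=\ln\Delta(s).
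\]
\item[(ii)] $\cN$ is dominated in the convex order by a Poisson variable of
mean $\mu$. In particular, $P_U(\al)\le e^{-\mu}$.
\item[(iii)] Put
\[
\sigma^2=\frac2{\pi^2}\sum_{j=1}^n\sum_{k\ge1}\min(k,N_j)\frac{\sin^2k\al}{k^2}
\le\min\Big(\mu,\;C\sum_{j=1}^n\ln(2+N_j\al)\Big),
\]
where $C$ is an absolute constant. Then $\mathrm{Var}\,\cN\le\sigma^2$, and for
$t>0$
\[
\PP(|\cN-\mu|\ge t)\le2\exp\Big(-\frac{t^2}{2\sigma^2+2t/3}\Big).
\]
\item[(iv)] For $x>1$, the largest spacing between the eigenphases of $UW$
exceeds $2\pi x/M$ with probability at most $Me^{1-x}$.
\end{enumerate}
\end{corollary}

Thus the eigenvalues follow their mean density on every scale above the mean
spacing, and the ratio $\mathrm{Var}\,\cN/\E\cN$ is at most $1$. This holds at a
mobility edge as well.

Next we find when the Poisson bound in (ii) is attained. Let $V$ be a random
matrix in $U(M)$ whose law is invariant under right multiplication by diagonal
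unitary matrices. All the models (\ref{model}) have this property. The spectrum
of $V$ is almost surely simple (see Section 4). Denote the eigenvalues by
$z_l=e^{i\theta_l}$ and the normalized eigenvectors by $\psi_l$. Choose an
eigenvalue $z_k$ and a coordinate $j$ uniformly at random and independently,
and set
\begin{equation}\label{rho}
\varrho_{kj}=M|\psi_k(j)|\Big(\sum_{l\ne k}
\frac{|\psi_l(j)|^2}{|z_l-z_k|^2}\Big)^{-1/2}\in[0,\infty].
\end{equation}
The \emph{spacing} is $M/2\pi$ times the angle from $z_k$ to the next
eigenvalue. It has mean $1$.

\begin{theorem}\label{T2}
The variance of the spacing is at most $1$. For any sequence of such matrices
with $M\to\infty$, the following are equivalent:
\begin{enumerate}
\item[(a)] the points $M\theta_l/2\pi$, $-\pi<\theta_l\le\pi$, converge in law
to the Poisson process of intensity $1$;
\item[(b)] the variance of the spacing tends to $1$;
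\item[(c)] $\PP(\cN(V,\pi t/M)=0)\to e^{-t}$ for at least one $t>0$;
\item[(d)] $\varrho_{kj}\to0$ in probability.
\end{enumerate}
These conditions hold if $M|\psi_k(j)|\to0$ in probability, and they imply that
$\sqrt M|\psi_k(j)|\to0$ in probability.
\end{theorem}

So Poisson statistics require neither exponential decay nor a splitting into
independent boxes. Conversely, suppose that a positive fraction of the
eigenvector entries have size at least $c/\sqrt M$. Then, for every $t>0$, the
gap probability stays strictly below $e^{-t}$ in the limit.

\medskip
\noindent{\bf Remark.} Theorem \ref{T1} is an upper bound. It does not give the
asymptotics of $P_U$ for a particular $U$, and we do not obtain its analogue
for Hermitian models. There is no positive lower bound in this generality: if
$N_j=1$ and $U$ is the cyclic shift, the eigenvalues are equally spaced, and
$P_U(\al)=0$ for $\mu\ge1$. The same example with $M=2$ shows that the arc
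cannot be replaced by a union of arcs. Two opposite arcs of total normalized
length $a\in(0,1)$ are then empty with probability $1-a$, against $(1-a)^2$ for
$U=I$.

\medskip
To prove Theorem \ref{T1} we rotate the blocks one at a time and count the
eigenvalues that pass the point $1$. Once the other blocks are eliminated, the
count produced by a given block increases with the eigenphases of a certain Haar
matrix, while the count produced earlier decreases with them. The FKG
inequality \cite{FKG,KR} then gives negative dependence. The step from this
dependence to the convex order is classical \cite{Tc}.

Treating one site at a time is an idea from the proofs of the Minami estimate
\cite{Mi,CGK}. The proof of Theorem \ref{T2} uses the rank one perturbations of
Clark \cite{Cl} and spectral averaging \cite{Al,SW}. The sum in (\ref{rho}) is
a finite-volume relative of the one in the Simon--Wolff criterion \cite{SW}.

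Section 2 contains the one-block estimates. The two theorems are proved in
Sections 3 and 4.

\section{Dependence of the spectrum on one block}

For an $m\times m$ contraction $T$ with eigenvalues $t_1,\dots,t_m$, put
\[
A(T)=\frac1\pi\sum_{k=1}^m\arg(1-t_k).
\]
The arguments are taken in $(-\pi/2,\pi/2)$, and $\arg0=0$. Then
$A(rT)\to A(T)$ as $r\uparrow1$. On contractions without the eigenvalue $1$,
the function $A$ is continuous and
\begin{equation}\label{Adet}
e^{i\pi A(T)}=\det(I-T)/|\det(I-T)| .
\end{equation}
If $T$ is unitary with eigenphases $\phi_k\in(0,2\pi)$, then
\begin{equation}\label{Aun}
A(T)=\sum_{k=1}^m\frac{\phi_k-\pi}{2\pi},\qquad e^{2\pi iA(T)}=\det(-T).
\end{equation}
If, moreover, $\ell\ge0$ and $1$ is not an eigenvalue of $e^{i\ell}T$, it
follows that
\begin{equation}\label{count}
\frac{m\ell}{2\pi}+A(T)-A(e^{i\ell}T)
=\sum_{k=1}^m\Big\lfloor\frac{\phi_k+\ell}{2\pi}\Big\rfloor=:\eta_\ell(T).
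\end{equation}
For $\ell<2\pi$, $\eta_\ell(T)$ is the number of eigenphases in
$(2\pi-\ell,2\pi)$.

\begin{lemma}\label{L1}
Let $R=\begin{pmatrix}a&b\\c&d\end{pmatrix}$ be unitary on
$\C^N\oplus\C^{M-N}$, with $I-d$ invertible. Then $\Theta=a+b(I-d)^{-1}c$ is
unitary. For every $w\in U(N)$ with $I-\Theta w$ invertible,
\[
A\big(R(w\oplus I)\big)=A(d)+A(\Theta w).
\]
\end{lemma}

\noindent{\it Proof.} For $x\in\C^N$ let $y=(I-d)^{-1}cx$. Then
$R(x,y)=(\Theta x,y)$, so $|\Theta x|=|x|$. By the Schur complement formula,
\[
\det\big(I-R(rw\oplus I)\big)=\det(I-d)\det(I-r\Theta w)\ne0,\qquad 0\le r\le1 .
\]
By (\ref{Adet}), the difference $A(R(rw\oplus I))-A(d)-A(r\Theta w)$ is an even
integer. It is continuous in $r$. It vanishes at $r=0$, because $R(0\oplus I)$
and $d$ have the same nonzero eigenvalues. $\Box$

\begin{lemma}\label{L2}
Fix $K,Q\in U(N)$, and let
$X=Q\,\mathrm{diag}(e^{i\phi_1},\dots,e^{i\phi_N})\,Q^*$. Then $A(KX)-A(X)$ is
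nonincreasing in each $\phi_k$ on $(0,2\pi)^N$.
\end{lemma}

\noindent{\it Proof.} Let $r<1$, and replace $e^{i\phi_k}$ by a complex
variable $z$. The matrix $X$ depends on $z$ through a term of rank one, so
$\det(I-rKX)$ is affine in $z$. It does not vanish for $|z|\le1$, since then
$\|rKX\|<1$. Hence it is a nonzero multiple of $1-\gamma z$ with $|\gamma|<1$.
By (\ref{Adet}), at $z=e^{i\phi_k}$,
\[
\frac{\partial A(rKX)}{\partial\phi_k}
=\frac1{2\pi}\Big(1-\mathrm{Re}\,\frac{1+\gamma z}{1-\gamma z}\Big)
<\frac1{2\pi}=\frac{\partial A(X)}{\partial\phi_k}.
\]
So $A(rKX)-A(X)$ is nonincreasing. Now let $r\uparrow1$. $\Box$

\begin{lemma}\label{L3}
Let $X,X'$ be independent Haar matrices in $U(N)$. Fix $K\in U(N)$, $\ell\ge0$,
and a constant $\kappa$ such that $\xi=\kappa+A(KX)-A(X)$ is almost surely an
integer. Then for every convex $F$,
\[
\E F\big(\xi+\eta_\ell(X)\big)\le\E F\big(\xi+\eta_\ell(X')\big).
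\]
\end{lemma}

\noindent{\it Proof.} Write $X$ as in Lemma \ref{L2}, with $Q$ Haar distributed
and independent of the ordered eigenphases $0<\phi_1<\dots<\phi_N<2\pi$. Their
density on $(0,2\pi)^N$ is
\[
f(\phi)=\mathrm{const}\prod_{k<l}g(\phi_l-\phi_k),
\]
where $g(u)=\sin^2(u/2)$ for $0<u<2\pi$ and $g(u)=0$ otherwise.

Since $g$ is log-concave on $\R$, each factor satisfies the lattice condition,
and so does the product:
\[
f(\phi\vee\phi')f(\phi\wedge\phi')\ge f(\phi)f(\phi').
\]
Here $\vee$ and $\wedge$ are the coordinatewise maximum and minimum. The FKG
inequality for densities \cite{KR} states that, under this condition, any two
bounded coordinatewise nondecreasing functions have nonnegative covariance.

By (\ref{count}), $\eta=\eta_\ell(X)$ is nondecreasing in $\phi$ and does not
depend on $Q$. By Lemma \ref{L2}, $\xi$ is nonincreasing in $\phi$ for each
$Q$. We apply FKG for fixed $Q$ and then average over $Q$. This gives
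\begin{equation}\label{nqd}
\PP(\xi\ge p,\ \eta\ge q)\le\PP(\xi\ge p)\,\PP(\eta\ge q),
\qquad p,q\in\mathbb Z .
\end{equation}

Let $x_0$ be an integer below the range of $\xi$. For integers $x\ge x_0$ and
$y\ge0$,
\[
F(x+y)=F(x)+F(x_0+y)-F(x_0)
+\sum_{p>x_0,\ q>0}b_{p+q}\,1_{x\ge p}\,1_{y\ge q},
\]
where $b_r=F(r)-2F(r-1)+F(r-2)\ge0$. Take expectations with $(x,y)=(\xi,\eta)$
and with $(x,y)=(\xi,\eta_\ell(X'))$. The terms outside the sum agree, and the
sums are compared by (\ref{nqd}). $\Box$

\medskip
For a block of size one we shall also need an exact description. Let $V$ be
unitary with simple eigenphases $0<\theta_1<\dots<\theta_M<2\pi$, and fix a
coordinate $j$. Put
\[
c_l=|\psi_l(j)|^2,\qquad m(\theta)=\sum_lc_l\cot\frac{\theta_l-\theta}2 .
\]
The function $m$ has positive derivative between its poles. Let $V_\tau$ be $V$
with its $j$-th column multiplied by $e^{i\tau}$. The determinant formula for a
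rank one perturbation gives
\begin{equation}\label{clark}
\det(e^{i\theta}-V_\tau)=e^{i\tau/2}
\Big(\cos\frac\tau2+m(\theta)\sin\frac\tau2\Big)\det(e^{i\theta}-V).
\end{equation}
So every $\theta$ other than the $\theta_l$ is an eigenphase of $V_\tau$ for
exactly one $\tau=\tau(\theta)\in(0,2\pi)$, and it is a simple one.

Define $\widehat V=V_{\tau(0)}$. Its eigenphases
$0=\hat\theta_0<\hat\theta_1\le\dots\le\hat\theta_{M-1}<2\pi$ are the roots of
$m(\theta)=m(0)$, together with those $\theta_l$ for which $c_l=0$. They
interlace with the old ones:
\begin{equation}\label{inter}
\theta_l\le\hat\theta_l\le\theta_{l+1},\qquad 1\le l<M .
\end{equation}
This is clear when all $c_l>0$, and follows in general by continuity. We also
record that, with $s_l(\theta)=\sin((\theta_l-\theta)/2)$,
\begin{equation}\label{Q}
m(\theta)-m(0)=\sin\frac\theta2\,\sum_l\frac{c_l}{s_l(0)s_l(\theta)},
\qquad 0<\theta<2\pi .
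\end{equation}
The $l$-th denominator is negative if $\theta_l<\theta$ and positive if
$\theta_l>\theta$.

\begin{lemma}\label{L4}
Let $V$ be as in Theorem \ref{T2}, with almost surely simple spectrum, and let
$j,k$ be uniform. Then $\widehat V$ has the same law as $z_k^{-1}V$.
\end{lemma}

\noindent{\it Proof.} Fix $V$ and $j$. The eigenvalues
$z_k(\tau)=e^{i\theta_k(\tau)}$ and the eigenvectors $\psi_k^\tau$ of $V_\tau$
can be chosen analytic in $\tau$, and then
$\theta_k'(\tau)=|\psi^\tau_k(j)|^2$. By the uniqueness of $\tau(\theta)$, a
change of variables gives, for bounded measurable $\Phi$,
\[
\int_0^{2\pi}\sum_k|\psi_k^\tau(j)|^2\,\Phi\big(z_k(\tau)^{-1}V_\tau\big)d\tau
=\int_0^{2\pi}\Phi\big(e^{-i\theta}V_{\tau(\theta)}\big)d\theta .
\]
The matrix $e^{-i\theta}V_{\tau(\theta)}$ is obtained from $e^{-i\theta}V$ in
the same way as $\widehat V$ from $V$. For fixed $\tau$ and $\theta$, both
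$V_\tau$ and $e^{-i\theta}V$ have the law of $V$. Take expectations, sum over
$j$, and use $\sum_j|\psi_k(j)|^2=1$. $\Box$

\section{Proof of Theorem \ref{T1}}

Let $\ell_1,\dots,\ell_n\ge0$, and for $0\le j\le n$ put
\[
W^{(j)}=e^{i\ell_1}W_1\oplus\dots\oplus e^{i\ell_j}W_j
\oplus W_{j+1}\oplus\dots\oplus W_n ,
\]
\[
\nu_j=\frac{N_1\ell_1+\dots+N_j\ell_j}{2\pi}+A(UW)-A(UW^{(j)}).
\]
If the law of a random matrix is invariant under multiplication by unimodular
scalars, then almost surely $1$ is not an eigenvalue. This applies to each
$UW^{(j)}$. Hence $\nu_j$ is almost surely an integer, by (\ref{Aun}). Also
$\nu_0=0$.

Let $W'_1,\dots,W'_n$ be independent copies of the blocks. We claim that for
every convex $F$ and $1\le j\le n$,
\begin{equation}\label{step}
\E F(\nu_j)\le\E F\big(\nu_{j-1}+\eta_{\ell_j}(W'_j)\big).
\end{equation}

Let $R_0$ and $R_1$ be the matrices $UW$ and $UW^{(j-1)}$ with $W_j$ replaced by
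the identity. Split $\C^M$ into the $j$-th block and its complement, and let
$d_0,d_1$ be the corners of $R_0,R_1$ on the complement. The law of each $d_i$
is invariant under unimodular scalars, so $I-d_i$ is almost surely invertible.

Condition on all blocks except $W_j$. Lemma \ref{L1} provides unitary matrices
$\Theta_0,\Theta_1$, which are now fixed, such that almost surely
\begin{align*}
A(UW)&=A(d_0)+A(\Theta_0W_j),\\
A(UW^{(j-1)})&=A(d_1)+A(\Theta_1W_j),\\
A(UW^{(j)})&=A(d_1)+A(e^{i\ell_j}\Theta_1W_j).
\end{align*}
The matrix $X=\Theta_1W_j$ is Haar distributed. Put $K=\Theta_0\Theta_1^{-1}$.
Using (\ref{count}) we get
\[
\nu_{j-1}=\kappa+A(KX)-A(X),\qquad \nu_j=\nu_{j-1}+\eta_{\ell_j}(X),
\]
where $\kappa$ depends only on the other blocks. Lemma \ref{L3} gives
(\ref{step}) conditionally, and hence unconditionally.

The function $x\mapsto\E F(x+\eta_{\ell_j}(W'_j))$ is again convex. So we can
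apply (\ref{step}) for $j=n,n-1,\dots,1$ in turn, and obtain
\begin{equation}\label{general}
\E F(\nu_n)\le\E F\Big(\sum_{j=1}^n\eta_{\ell_j}(W'_j)\Big).
\end{equation}

Now take all $\ell_j=2\al$. Then $\nu_n=\eta_{2\al}(UW)$ by (\ref{count}). By
rotation invariance, this variable has the law of $\cN(UW,\al)$, and
$\eta_{2\al}(W'_j)$ has the law of $\cN(W_j,\al)$. This proves (\ref{cx}). The
choice $F(x)=\max(1-x,0)$ gives (\ref{gap}). $\Box$

\medskip
\noindent{\it Proof of Corollary \ref{C1}.} Part (i) holds because
$\max_UP_U(\al)=D_N(\al)^n$.

The eigenvalues of $W_j$ form a determinantal process with a Hermitian kernel.
Hence $\sum_j\cN(W_j,\al)$ has the law of a sum of independent Bernoulli
variables \cite[Theorem 7]{HKPV}. A Bernoulli variable is dominated in the
convex order by the Poisson variable of the same mean, and this order is
preserved by independent sums. This gives (ii).

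The variance of $\sum_j\cN(W_j,\al)$ equals $\sigma^2$, because
$\E|\mathrm{tr}\,W_j^k|^2=\min(k,N_j)$. Bernstein's inequality for this sum is
derived from its exponential moments alone. By (\ref{cx}) it therefore holds
for $\cN$, which gives (iii).

For (iv), measure angles in units of $2\pi/M$. A spacing longer than $x$
contains one of the $M$ arcs $(r,r+x-1)$, $r=1,\dots,M$. Apply (ii) to each of
them. $\Box$

\medskip
\noindent{\bf Remark (time-reversal symmetry).} Inequality (\ref{cx}) also
holds if $U$ is symmetric and the $W_j$ belong to the circular orthogonal
ensemble. In this case
$\Theta_i=U_{11}+U_{12}(B_i^{-1}-U_{22})^{-1}U_{21}$, where $B_i$ is the
symmetric matrix formed by the other blocks. So $\Theta_i$ is symmetric. With a
symmetric square root, take
\[
X=\Theta_1^{1/2}W_j\Theta_1^{1/2},\qquad
K=\Theta_1^{-1/2}\Theta_0\Theta_1^{-1/2}.
\]
Then $X$ is again in the orthogonal ensemble. Lemma \ref{L3} holds for it, with
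$Q$ real orthogonal and $g(u)=\sin(u/2)$ on $(0,2\pi)$.

\medskip
\noindent{\bf Remark (deterministic spectra).} Let
$L=\mathrm{diag}(L_1,\dots,L_M)$ have positive, rationally independent entries.
The real zeros of $\det(I-Ue^{ikL})$ form the spectrum of a directed quantum
graph. The eigenphases of $Ue^{ikL}$ increase strictly with $k$. So for almost
every $k$, the number of zeros in $(k,k+\delta)$ equals $\nu_M$, evaluated at
$W=e^{ikL}$ with $N_j=1$ and $\ell_j=\delta L_j$.

This is a bounded, almost everywhere continuous function on the torus. As in
\cite{BG}, Weyl's theorem turns averages over $k$ into Haar averages. By
(\ref{general}), the limiting distribution of the number of zeros in a window
is dominated in the convex order by the Poisson law of the same mean.

\section{Proof of Theorem \ref{T2}}

We may assume $M\ge2$. The matrix $V$ has the law of $VW$, where $W$ is an
independent diagonal matrix of independent uniform phases. So Corollary
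\ref{C1} applies, conditionally on $V$. For an arc with mean count $t$ it gives
\begin{equation}\label{minami}
\E\cN(\cN-1)\le t^2 .
\end{equation}
Cover the circle by $O(M/t)$ such arcs and let $t\to0$. This shows that the
spectrum is almost surely simple.

We use the notation of Section 2 with $j$ uniform, and put
\[
x_l=\frac{M\theta_l}{2\pi},\qquad y_l=\frac{M\hat\theta_l}{2\pi},\qquad
p(t)=\PP(x_1>t).
\]
Distances below are measured on the circle $\R/M\mathbb Z$. The function $p(t)$
is the gap probability in (c).

By Lemma \ref{L4}, $y_1$ has the law of the spacing, and by (\ref{inter}),
$y_1\ge x_1$. Rotation invariance gives $p(t)=\E\max(y_1-t,0)$. Hence, for
almost every $t$,
\[
-p'(t)=\PP(y_1>t)=p(t)+\PP(x_1\le t<y_1).
\]
Since $p(0)=1$, we obtain
\begin{equation}\label{deficit}
e^{-t}-p(t)=\int_0^te^{u-t}\,\PP(x_1\le u<y_1)\,du .
\end{equation}
Moreover $\E y_1^2=2\int_0^\infty p(t)dt$, so
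\begin{equation}\label{var}
\mathrm{Var}\,y_1=1-2\int_0^\infty\big(e^{-t}-p(t)\big)dt\le1 .
\end{equation}

\medskip
{\it (a)$\Rightarrow$(b)$\Rightarrow$(c).} The first implication follows from
(\ref{var}) by dominated convergence. The second holds because the integrand in
(\ref{var}) is nonnegative and uniformly Lipschitz.

\medskip
{\it (c)$\Rightarrow$(d).} Suppose that (d) fails. Then for some $\ep>0$ we
have $\PP(\varrho_{kj}>\ep)\ge3\ep$ along a subsequence. Call $x_k$ \emph{good}
if $\varrho_{kj}>\ep$ and no other point lies within distance $\ep$ of it.
Since $\PP(y_1\le\ep)\le\PP(x_1\le\ep)\le\ep$, a uniformly chosen point is good
with probability at least $\ep$.

Let $0<u\le\ep/2\pi$ and $\theta=2\pi u/M$. The interval $(0,u)$ contains at
most one good point. By rotation invariance, it contains one with probability at
least $\ep u$. On this event the good point is $x_1$, and $x_2>u$.

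For $l\ne1$, the distances from $x_l$ to $0$ and to $u$ are at least half its
distance to $x_1$. So $|s_l(0)|$ and $|s_l(\theta)|$ are at least
$|z_l-z_1|/4$, and
\[
\sum_{l\ne1}\frac{c_l}{s_l(0)s_l(\theta)}
\le16\sum_{l\ne1}\frac{c_l}{|z_l-z_1|^2}<\frac{16M^2c_1}{\ep^2}.
\]
On the other hand,
\[
\frac{c_1}{|s_1(0)s_1(\theta)|}\ge\frac{4c_1}{\theta_1(\theta-\theta_1)}
\ge\frac{16c_1}{\theta^2}\ge\frac{16M^2c_1}{\ep^2}.
\]
By (\ref{Q}), $m(\theta)<m(0)$. As $c_1>0$, the function $m$ exceeds $m(0)$ on
$(0,\theta_1)$, has a pole at $\theta_1$, and is less than $m(0)$ on
$(\theta_1,\theta]$. Hence $y_1>u$.

We have shown that $\PP(x_1\le u<y_1)\ge\ep u$ for all $u\le\ep/2\pi$. By
(\ref{deficit}), (c) fails for every $t>0$.

\medskip
{\it (d)$\Rightarrow$(a).} We first prove that for each fixed $L$,
\begin{equation}\label{close}
\max_{l\le L}(y_l-x_l)\to0\quad\text{in probability}.
\end{equation}
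Choose $T$ large, and then $\delta\in(0,1)$ small. By Corollary \ref{C1} and
(\ref{minami}), the following event has probability as close to $1$ as we wish,
uniformly in large $M$:
\begin{itemize}
\item $x_L<T-1$;
\item the points within distance $2T$ of $0$, together with $0$ itself, are at
mutual distances at least $\delta$.
\end{itemize}
Call $l$ \emph{near} if $0<x_l<T$, and \emph{far} otherwise. Fix
$0<\ep<\delta/2$. The expected number of near $l$ with $\varrho_{lj}>\ep$ is
$T\,\PP(\varrho_{kj}>\ep)$, which tends to $0$. So we may also assume that
there are none.

Below, $C$ denotes constants depending only on $T$ and $\delta$. Note that
$M|s_l(2\pi u/M)|$ lies between $2$ and $\pi$ times the distance from $x_l$ to
$u$. Put
\[
S=\sum_l\frac{c_l}{s_l(0)^2}.
\]
If $l$ is near and $l'\ne l$, then $|s_{l'}(0)|\le C|z_{l'}-z_l|$. Thus
$\varrho_{lj}\le\ep$ gives
\begin{equation}\label{near}
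M^2c_l\le C\ep^2S\qquad\text{for near }l .
\end{equation}
There are at most $T/\delta$ near points. So for small $\ep$ they contribute at
most $S/2$ to $S$.

Let $r\le L$, and consider the sum in (\ref{Q}) at $\theta=2\pi(x_r+\ep)/M$.
The far terms are nonnegative, and for them $|s_l(\theta)|\le C|s_l(0)|$. So
their sum is at least $S/C$. Each near term has modulus at most $CM^2c_l/\ep$.
By (\ref{near}), the near terms total at most $C\ep S$. Therefore
$m(\theta)>m(0)$ if $\ep$ is small.

If $c_r>0$, then $m$ tends to $-\infty$ just to the right of $\theta_r$, so it
takes the value $m(0)$ in $(\theta_r,\theta)$. If $c_r=0$, then $\theta_r$ is
itself an eigenphase of $\widehat V$. In both cases the interval
$[x_r,x_r+\ep]$ contains one of the $y_l$. These $L$ intervals are disjoint, so
$y_r\le x_r+\ep$ for $r\le L$. This proves (\ref{close}).

Now let $B$ be a finite union of bounded intervals. Let $q(x)$ be the
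probability that $B\cap(x,\infty)$ contains no rescaled eigenphase. Let
$\hat q(x)$ be the probability that $(B-x)\cap(0,\infty)$ contains none of the
$y_l$. Decompose according to the last point in $B$. By rotation invariance and
Lemma \ref{L4}, for large $M$,
\[
1-q(x)=\int_{B\cap(x,\infty)}\hat q(x')\,dx' .
\]
The $x_l$ have intensity $1$. Hence one of them lies within $\ep$ of an
endpoint of $B-x$ with probability $O(\ep)$, and $\PP(x_L\le b)\le b/L$ for
every $b>0$. Together with (\ref{close}), this gives $\hat q(x)-q(x)\to0$ for
each $x$.

By dominated convergence and Gronwall's inequality,
$q(x)\to e^{-|B\cap(x,\infty)|}$. So the void probabilities of finite unions of
intervals converge to those of the Poisson process, and the mean counts are
equal to the Poisson ones. By Kallenberg's theorem \cite[Theorem 4.7]{Ka},
these two facts imply (a).

\medskip
It remains to prove the last sentence of the theorem. Since $|z_l-z_k|\le2$,
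\[
\varrho_{kj}\le\frac{2M|\psi_k(j)|}{\sqrt{1-|\psi_k(j)|^2}} .
\]
So $M|\psi_k(j)|\to0$ implies (d).

For the other assertion, the average over $j$ of the sum in (\ref{rho}) is
$Z/M$, where $Z=\sum_{l\ne k}|z_l-z_k|^{-2}$. By Lemma \ref{L4}, $Z$ has the law
of $\sum_{l\ge1}|1-e^{i\hat\theta_l}|^{-2}$. The function
$|1-e^{i\theta}|^{-2}$ is convex on $(0,2\pi)$. So by (\ref{inter}), this sum is
at most $2\sum_l|1-e^{i\theta_l}|^{-2}$.

With probability at least $1-2\delta$, no $x_l$ is within $\delta$ of $0$. The
remaining points contribute $O(M^2/\delta)$ to the mean of the last sum. Hence
$Z=O(M^2)$ in probability, and the sum in (\ref{rho}) is $O(M)$ in probability.
So (d) implies $\sqrt M|\psi_k(j)|\to0$. $\Box$

\end{document}
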